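\documentclass[10pt,leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\us}{{\widetilde u}}
\newcommand{\ee}{\mathbf e}
\newcommand{\od}{{\mathrm o}}
\newcommand{\ev}{{\mathrm e}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\begin{document}
\title{The range of multiplicity for a fourth order equation in
Maxwell-Chern-Simons vortex theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Ricciardi's fourth order vortex equation on a closed surface,
for all values of its two parameters and without growth conditions on
the nonlinearity $f$. We determine, up to a strip of bounded width, the
region of parameters in which there are two solutions. We then prove
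that a critical value separates nonexistence from multiplicity, for all
surfaces, vortex points and values of the Maxwell parameter, if and only
if $f(e^U)$ is convex below the vacuum. Thus the exact alternative always
holds for the $U(1)$ model, while for the $CP(1)$ model it always holds
precisely when $s\le0$.
\end{abstract}
\begin{description}
\item{\textsc{Key Words:}} fourth order elliptic equation, cooperative
system, Leray-Schauder degree, Chern-Simons vortex theory
\item{\textsc{MSC 2020 Subject Classification:}} 35J61, 35J47, 58J05
\end{description}

\setcounter{section}{-1}
\section{Introduction}
The self-duality equations of several Maxwell-Chern-Simons models reduce
to a pair of second order elliptic equations, or to a single equation of
fourth order, with two coupling constants. In this note we ask for which
values of these constants there are at least two solutions on a closed
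surface.

Let $M$ be a closed connected Riemannian surface, let $p_1,\dots,p_n\in M$
with $n\ge1$, and set $A=4\pi n/|M|$. For $\eps,\lambda>0$ and $s\in\R$,
Ricciardi \cite{R1,R2} considered the system
\begin{equation}\label{system}
\begin{aligned}
-\Delta\us&=\eps^{-1}\lambda\big(v-f(e^\us)\big)-4\pi\textstyle\sum_j\delta_{p_j},\\
-\Delta v&=\eps^{-1}\lambda f'(e^\us)e^\us(s-v)-\eps^{-2}\big(v-f(e^\us)\big).
\end{aligned}
\end{equation}
The choice $f(t)=t$, $s=1$ gives the $U(1)$ model of \cite{LLM}. The choice
$f(t)=(t-1)/(t+1)$, $|s|<1$ gives the $CP(1)$ model of \cite{KLL} with
vortices of one sign. Let $\sigma$ be the solution of
$-\Delta\sigma=A-4\pi\sum_j\delta_{p_j}$ with zero mean. By a solution we
mean a pair $(\us,v)=(\sigma+u,v)$ with $u,v$ continuous, and hence smooth.
Elimination of $v$ gives the equivalent equation (see \cite[Lemma 1.1]{R2})
\begin{equation}\label{fourth}
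\begin{aligned}
\eps^2\Delta^2u-\Delta u={}&-\eps\lambda\big[f''(e^\us)e^\us+f'(e^\us)\big]e^\us|\nabla\us|^2
+2\eps\lambda\Delta f(e^\us)\\
&+\lambda^2f'(e^\us)e^\us\big(s-f(e^\us)\big)-A .
\end{aligned}
\end{equation}
For $\eps=0$ it becomes the Chern-Simons equation
\begin{equation}\label{cs}
-\Delta u=\lambda^2f'(e^{\sigma+u})e^{\sigma+u}\big(s-f(e^{\sigma+u})\big)-A .
\end{equation}

\noindent\textbf{Assumptions on $f$:}
\begin{enumerate}
\item[($f$0)] $f$ is smooth on $[0,+\infty)$ and $f'>0$ there;
\item[($f$1)] $f(0)<s<\sup f$.
\end{enumerate}
We write $m=s-f(0)$. The main theorem of \cite{R2} requires in addition
polynomial growth of $f,f',f''$ and one of two structural conditions. It
gives two solutions of \eqref{fourth} for $\lambda\ge\lambda_0$ and
$0<\eps<\eps_\lambda$, with $\eps_\lambda$ small.

For \eqref{cs} with $f(t)=t$ on a torus, Caffarelli and Yang \cite{CY} and
Tarantello \cite{T} proved more: a single critical value of $\lambda$
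separates nonexistence from multiplicity. Let $\lambda_c(\eps)$ be the
infimum of those $\lambda$ for which \eqref{fourth} is solvable, and define
$\lambda_c(0)$ in the same way for \eqref{cs}. The analogous statement at a
given $\eps>0$ is:
\begin{enumerate}
\item[(T)] \emph{Equation \eqref{fourth} has no solution for
$\lambda<\lambda_c(\eps)$, at least one for $\lambda=\lambda_c(\eps)$, and
at least two for every $\lambda>\lambda_c(\eps)$.}
\end{enumerate}
Its validity turns out to be governed by the convexity of $U\mapsto f(e^U)$
below the vacuum, that is, by the condition
\begin{enumerate}
\item[(C)] $tf''(t)+f'(t)\ge0$ for $0<t<f^{-1}(s)$.
\end{enumerate}

\begin{Theorem}\label{thm:main}
Assume ($f$0) and ($f$1).
\begin{enumerate}
\item[(i)] There are constants $0<c_0<C_0$, depending only on $M,n,f,s$,
such that for every $\eps>0$ equation \eqref{fourth} has no solution if
$m\lambda\le A\eps+c_0$, and at least two solutions if
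$m\lambda\ge A\eps+C_0$.
\item[(ii)] Statement {\rm(T)} holds for all sufficiently small and for all
sufficiently large $\eps$. Moreover,
\[
\lim_{\eps\to0}\lambda_c(\eps)=\lambda_c(0),\qquad
m\lambda_c(\eps)=A\eps+2\sqrt A+O(\eps^{-1})\quad\text{as }\eps\to+\infty .
\]
\item[(iii)] If {\rm(C)} holds, then {\rm(T)} holds for every $\eps>0$, and
$\lambda_c(\eps)/\eps$ is continuous and strictly decreasing from $+\infty$
to $A/m$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:sharp}
Assume ($f$0) and ($f$1), and suppose that {\rm(C)} fails. Then there are a
closed orientable surface $M$, distinct points $p_1,\dots,p_n\in M$, and
numbers $\eps>0$, $0<\lambda_1<\lambda_2$, such that \eqref{fourth} is
solvable for $\lambda=\lambda_1$ but not for $\lambda=\lambda_2$. In
particular, {\rm(T)} fails.
\end{Theorem}

Part (i) removes the growth and structural conditions from the theorem of
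\cite{R2}. It also shows that one can take $\eps_\lambda=(m\lambda-C_0)/A$,
which is optimal up to an additive constant. Condition (C) holds for the
$U(1)$ model, and it holds for the $CP(1)$ model exactly when $s\le0$. The
surfaces in Theorem~\ref{thm:sharp} have large genus. When (C) fails, we do
not decide whether (T) holds at intermediate $\eps$ on a prescribed
surface, such as a flat torus.

The closest earlier results concern the two special models. For the $U(1)$
model on a flat torus, Chae and Kim \cite{CK} constructed one solution by
monotone iteration, and showed that solvability is preserved when $\eps$ and
$\lambda/\eps$ increase. Ricciardi and Tarantello \cite{RT} obtained two
solutions for small Chern-Simons coupling. They also proved the necessary
condition $\lambda\ge A\eps+2\sqrt A$, which by (ii) is asymptotically
exact. Flood and Speight \cite{FS} continued the Abelian Higgs vortex to
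large finite $\eps$, at fixed $\lambda/\eps$, on any closed surface. They
observed numerically on the sphere that two solutions persist up to a
turning point. For the $CP(1)$ model, existence and multiplicity in
restricted ranges of the parameters are proved in \cite{CN,CR,HL}. Recently
Garc\'\i a-Lara \cite{G} obtained two solutions for fixed
$\lambda/\eps>A/m$ and large $\eps$, also allowing antivortices. To our
knowledge, multiplicity up to the critical curve is new for both models.

In Section~\ref{sec:setting} we set up a Leray-Schauder degree, which
replaces the variational method of \cite{R2}. In Section~\ref{sec:two} we
deform the system to its Maxwell limit, as in \cite{FS,G}. The new point is
a uniform estimate showing that no solution crosses a certain hyperplane
during the deformation. In Section~\ref{sec:critical} we find variables in
which the system is cooperative, and we complete the proof of
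Theorem~\ref{thm:main}. In Section~\ref{sec:graph} we disprove the analogue
of (T) on a finite graph, and in Section~\ref{sec:surface} we transfer the
example to a surface.

\emph{Notation.} A bar denotes the mean value over $M$, and $\|\cdot\|_p$
is the $L^p$ norm. The letters $c,C$ denote positive constants that may
change at each occurrence. Unless otherwise indicated, they are independent
of $\eps$, $\lambda$ and the solution.

\section{Fixed point setting}\label{sec:setting}
Put $t_s=f^{-1}(s)$. We replace $f(t)$, $s$, $\us$, $v$, $\lambda$ by
$(f(t_st)-f(0))/m$, $1$, $\us-\log t_s$, $(v-f(0))/m$, $m\lambda$. This
preserves \eqref{system} and (C), so from now on
\[
f(0)=0,\qquad f(1)=s=m=1 .
\]
We set
\[
U=\sigma+u,\quad N=1-v,\quad g(U)=1-f(e^U),\quad\beta=-g',\quad
q=\lambda/\eps,\quad\mu=1/\eps .
\]
Then \eqref{system} reads
\begin{equation}\label{sys}
\begin{aligned}
-\Delta u&=q\big(g(U)-N\big)-A,\\
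-\Delta N&=\mu^2\big(g(U)-N\big)-q\beta(U)\chi(N),
\end{aligned}
\end{equation}
with $\chi(N)=N$. We shall also use the \emph{truncated} system, in which
$\chi(N)=\min\{1,\max\{N,0\}\}$. Condition (C) says that $\beta'\ge0$ on
$(-\infty,0]$. By ($f$0), for $U\le0$ we have
\begin{equation}\label{beta}
ce^U\le\beta,\,1-g\le Ce^U,\qquad|\beta'|\le C\beta,\qquad
|\beta-(1-g)|\le Ce^{2U},
\end{equation}
and $\beta'>0$ near $-\infty$.

Let $\Phi(X)$ be the right hand side of \eqref{sys}, where $X=(u,N)$. For any
$K>0$, the solutions are the fixed points of the compact map
\[
TX=(K-\Delta)^{-1}\big(KX+\Phi(X)\big),\qquad X\in C(M)^2 .
\]

\begin{Proposition}\label{prop:degree}
The set of $(\eps,\lambda)\in(0,\infty)^2$ for which \eqref{sys} is solvable
is relatively closed. Suppose that, for some $K$ and either choice of $\chi$,
there is a bounded open set $\mathcal O$ with $\deg(I-T,\mathcal O,0)\ne0$.
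Then \eqref{sys} has at least two solutions, for the given parameters and for
all nearby ones.
\end{Proposition}

We first prove pointwise bounds; compare \cite{RT,R1}.

\begin{Lemma}\label{lem:max}
For $q,\mu>0$ and either choice of $\chi$, every solution of \eqref{sys}
satisfies $U<0$ and $0<N<1$.
\end{Lemma}
\begin{proof}
Write $q\beta\chi(N)=VN$ with $V\ge0$ bounded. Let $x_0$ be a maximum point
of $U$, and let $g_0=g(U(x_0))=\min g(U)$. The first equation gives
$N(x_0)\le g_0$. If $g_0\le0$, then
\[
(-\Delta+\mu^2+V)(N-g_0)=\mu^2(g-g_0)-Vg_0
\]
is nonnegative, and it is positive near $p_1$. Hence $N>g_0$ everywhere, a
contradiction. Thus $0<g\le1$ and $U<0$. The bounds on $N$ follow from
$(-\Delta+\mu^2+V)N=\mu^2g$.
\end{proof}

Consequently the two versions of \eqref{sys} have the same solutions, and
these do not depend on the values of $f$ on $(1,+\infty)$. Changing $f$
there, we assume that $g,\beta,\beta'$ are bounded on $\R$, with $\beta>0$.

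Combining the two equations, we get
\begin{equation}\label{W}
-\Delta(u-\eps\lambda N)=\lambda^2\beta N-A .
\end{equation}
Integration of \eqref{W} and of the first equation in \eqref{sys} gives
\begin{equation}\label{means}
\ol{\beta N}=\frac A{\lambda^2},\qquad
\ol{1-g}+\ol N=\tau,\qquad\text{where }\tau:=1-\frac Aq .
\end{equation}
In particular, solvability implies $\lambda\ge c$ and $\tau>0$.

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
Let $(q,\mu)$ range in a compact subset of $(0,\infty)^2$. Since
$\|\Delta u\|_\infty\le q+A$, the functions $u-\ol u$ are uniformly bounded.
We have $\ol u=\ol U<0$, and the first identity in \eqref{means} bounds
$\ol u$ from below. So the solutions form a compact set, which proves
closedness. There are no solutions for $q\le A$, so by a homotopy in $q$ the
degree of $I-T$ on large balls is zero. Hence there is one solution in
$\mathcal O$ and another outside $\ol{\mathcal O}$. The degree on
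$\mathcal O$ is unchanged by small changes of the parameters.
\end{proof}

\section{Existence of two solutions}\label{sec:two}
Set $\Lambda=\lambda\tau=\lambda-A\eps$. In this section we prove the
following statement, with constants depending only on $M,n,f$.

\begin{Proposition}\label{prop:two}
There are $0<c_0<C_0$ such that \eqref{sys} has no solution if
$\Lambda\le c_0$, and at least two if $\Lambda\ge C_0$. For large $\eps$, it
has no solution if $\Lambda<2\sqrt A-C/\eps$, and at least two if
$\Lambda>2\sqrt A+C/\eps$.
\end{Proposition}

The hyperplane mentioned in the Introduction is $\{\ol N=\tau/2\}$.

\begin{Lemma}\label{lem:homotopy}
Let $q>A$ and $\mu>0$. Suppose that no solution with parameters $(q,\mu')$,
$0<\mu'\le\mu$, satisfies $\ol N=\tau/2$. Then there are at least two
solutions with parameters $(q,\mu)$.
\end{Lemma}
\begin{proof}
Take $\chi(N)=N$. A solution with $\ol N\le\tau/2$ has $\ol{1-g}\ge\tau/2$.
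Since $u-\ol u$ is bounded, this bounds $\ol u$ from below. So these
solutions are bounded uniformly in $\mu'\in(0,\mu]$.

For $\mu'=0$ the second equation forces $N=0$. The first is then the Euler
equation of
\[
\frac12\int|\nabla u|^2+\int\big(AU+qG(U)\big),\qquad G'=-g .
\]
The function $At+qG(t)$ is strictly convex and Lipschitz. Since $q>A$, it
grows linearly at both ends. Hence there is exactly one solution. The
linearized system at this solution is triangular, with both diagonal entries
equal to the invertible operator $-\Delta+q\beta$, so its index is $\pm1$.

By homotopy in $\mu'\in[0,\mu]$, the degree on the intersection of
$\{\ol N<\tau/2\}$ with a large ball is $\pm1$.
Proposition~\ref{prop:degree} applies.
\end{proof}

\begin{Lemma}\label{lem:small}
If $\tau\le1/2$, every solution satisfies $e^U\le C\tau$ and
\begin{equation}\label{quad}
\big|A-\lambda^2\,\ol N(\tau-\ol N)\big|\le C_1\tau(1+\Lambda^2).
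\end{equation}
\end{Lemma}
\begin{proof}
Here $q\le2A$, so $\|u-\ol u\|_\infty\le C$. The Green function of $-\Delta$
is bounded from below, so $\sigma\le C$. Jensen's inequality, \eqref{beta}
and \eqref{means} give
$e^U\le Ce^{\ol u}\le C\,\ol{e^U}\le C\tau$.

The same property of the Green function and the inequality
$-\Delta N\le\mu^2$ give $N\le\ol N+C\mu^2\le\tau+C\mu^2$. Therefore
$|\Delta N|\le C(\mu^2+\tau^2)$, and
$\|N-\ol N\|_\infty\le C(\mu^2+\tau^2)$. Also
$\ol\beta=\tau-\ol N+O(\tau^2)$, by \eqref{beta} and \eqref{means}. Thus
\[
A\lambda^{-2}=\ol{\beta N}=\ol N(\tau-\ol N)+O\big(\tau(\mu^2+\tau^2)\big).
\]
We multiply by $\lambda^2$ and use $\lambda\mu=q\le2A$.
\end{proof}

\begin{Lemma}\label{lem:large}
Let $\tau_0>0$. If $\tau\ge\tau_0$ and some solution has $\ol N=\tau/2$, then
$\lambda\le C(\tau_0)$.
\end{Lemma}
\begin{proof}
Let $W=U-\eps\lambda N$. By \eqref{W} and \eqref{means}, the measure
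$\Delta W$ has total variation $8\pi n$. Hence $\|W-\ol W\|_1\le C$. Since
$\beta(U)U$ is bounded for $U\le0$, we have
\[
\ol{\beta W}=\ol{\beta U}-A/q\ge-C,
\]
and so $\ol\beta\;\ol W\ge-C$. Moreover
$\ol\beta\ge c\,\ol{1-g}\ge c\tau_0/2$. It follows that
$\ol U\ge\ol W\ge-C(\tau_0)$. We now apply Jensen's inequality with the
weight $N$, and use $UN\ge U$:
\[
A\lambda^{-2}\ge c\,\ol{e^UN}\ge c\,\ol N\exp\big(\ol{UN}/\ol N\big)
\ge c\,\ol N\exp\big(\ol U/\ol N\big)\ge c(\tau_0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Fix $\tau_0\le1/2$ with $C_1\tau_0\le\min\{A/2,1/8\}$, and consider a
solution. If $\tau\le\tau_0$, then \eqref{quad} and
$\ol N(\tau-\ol N)\le\tau^2/4$ give $\Lambda^2\ge A$; if in addition
$\ol N=\tau/2$, we get $\Lambda^2\le12A$. If $\tau\ge\tau_0$, then
$\Lambda\ge\tau_0\lambda\ge c$; if in addition $\ol N=\tau/2$, then
$\Lambda\le\lambda\le C$ by Lemma~\ref{lem:large}.

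Thus, for suitable $c_0,C_0$, every solution has $\Lambda>c_0$, and every
solution with $\ol N=\tau/2$ has $\Lambda<C_0$. Decreasing $\mu$ at fixed $q$
leaves $\tau$ unchanged and increases $\Lambda=q\tau/\mu$. So
Lemma~\ref{lem:homotopy} proves the first assertion.

For the second assertion we may assume $0<\Lambda\le C_0$, so that
$\tau\le C_0/(A\eps)$. For small $\tau$, estimate \eqref{quad} gives
$\Lambda\ge2\sqrt A-C\tau$ for every solution, and $\Lambda\le2\sqrt A+C\tau$
for every solution with $\ol N=\tau/2$. We conclude in the same way.
\end{proof}

\section{Multiplicity up to the critical value}\label{sec:critical}
By Propositions~\ref{prop:degree} and \ref{prop:two}, we have
$c_0<\lambda_c(\eps)-A\eps\le C_0$, and there is a solution for
$\lambda=\lambda_c(\eps)$. In this section we show:

\begin{Proposition}\label{prop:T}
Statement {\rm(T)} holds if {\rm(C)} is satisfied, if $\eps$ is sufficiently
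small, or if $\eps$ is sufficiently large.
\end{Proposition}

We call a smooth pair $(\ul u,\ul N)$ a \emph{subsolution} if
$\sigma+\ul u<0$, $0\le\ul N\le1$, the first equation in \eqref{sys} holds,
and
\[
E:=-\Delta\ul N-\mu^2(g-\ul N)+q\beta\ul N\ge0,\qquad E\not\equiv0 .
\]
Here $g,\beta$ are evaluated at $\sigma+\ul u$. In the next lemma, the
singular upper barrier $-\sigma$ is the one used in \cite{CY,CK}, and the
degree argument on an order interval is classical \cite{Am}.

\begin{Lemma}\label{lem:order}
Suppose that a subsolution exists and that
\begin{equation}\label{coop}
4\eps^2\lambda^2\beta'\ge-1\qquad\text{on }(-\infty,0].
\end{equation}
Then \eqref{sys} has at least two solutions, for the given parameters and for
all nearby ones.
\end{Lemma}
\begin{proof}
We write the truncated system in the variables $X=(u,w)$, where
$w=u-2\eps\lambda N$. It becomes $-\Delta u=\Psi_1-A$, $-\Delta w=\Psi_2-A$,
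with
\[
\Psi_1=qg(\sigma+u)-\frac{\mu^2}2(u-w),\qquad
\Psi_2=-\Psi_1+2\lambda^2\beta(\sigma+u)\,\chi\Big(\frac{u-w}{2\eps\lambda}\Big).
\]
For $u\le-\sigma$ we have $\partial_w\Psi_1>0$ and, by \eqref{coop},
\[
\partial_u\Psi_2\ge\mu^2/2+2\lambda^2\min\{\beta',0\}\ge0
\]
almost everywhere. The derivatives $\partial_u\Psi_1$ and $\partial_w\Psi_2$
are bounded. Hence, for large $K$, the maps $X\mapsto KX+\Psi(X)$ and $T$
preserve the componentwise order in this region.

Let $\ul w=\ul u-2\eps\lambda\ul N$ and $\ul X=(\ul u,\ul w)$. Then
$-\Delta\ul w=\Psi_2(\ul X)-A-2\eps\lambda E$, so the components of $T$
satisfy $T_1\ul X=\ul u$ and $T_2\ul X>\ul w$. On the other hand, $\Psi$
vanishes at $(-\sigma,-\sigma)$, and $(K-\Delta)(-\sigma)\ge-K\sigma-A$ as
distributions. Therefore $T$ maps the closed convex set
\[
\mathcal K=\{(u,w)\in C(M)^2:\ \ul u\le u\le-\sigma,\ \ul w\le w\le-\sigma\}
\]
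into itself. On $\mathcal K$ we have $|KX+\Psi(X)|\le C(1+|\sigma|)$ by
monotonicity. So $T(\mathcal K)$ is bounded in $H^2$, and lies in an open
ball $B$ of $C(M)^2$.

A fixed point in $\mathcal K$ satisfies $w\ge T_2\ul X>\ul w$. Then
$u>\ul u$, because $\partial_w\Psi_1>0$. Also $w<u<-\sigma$ by
Lemma~\ref{lem:max}. Thus all fixed points in $\mathcal K$ lie in the
interior $\mathcal O$ of $\mathcal K\cap\ol B$, which is nonempty by
Schauder's theorem. The linear homotopy from $T$ to a point of $\mathcal O$
gives $\deg(I-T,\mathcal O,0)=1$, and Proposition~\ref{prop:degree} applies.
\end{proof}

\begin{Lemma}\label{lem:sub}
Let $(u_0,N_0)$ be a solution with parameters $(\eps,\lambda_0)$, and put
$q_0=\lambda_0/\eps$, $U_0=\sigma+u_0$. Suppose that, away from the points
$p_j$,
\begin{equation}\label{good}
\beta'(U_0)|\nabla U_0|^2+2q_0\beta(U_0)N_0\ge0 .
\end{equation}
Then there is a subsolution with parameters $(\eps,\lambda)$ for every
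$\lambda>\lambda_0$.
\end{Lemma}
\begin{proof}
Let $\vartheta=\lambda_0/\lambda$, $\ul u=u_0$ and
$\ul N=\vartheta N_0+(1-\vartheta)g(U_0)$. Then $q(g-\ul N)=q_0(g-N_0)$, so the
first equation holds. From
\begin{equation}\label{Dg}
-\Delta g(U_0)=\beta'|\nabla U_0|^2-q_0\beta(g-N_0)
\end{equation}
we obtain
$E=(1-\vartheta)\big[\beta'|\nabla U_0|^2+2q_0\beta N_0+(q-q_0)\beta g\big]$.
This is positive away from the $p_j$.
\end{proof}

For small $\eps$ we need a weak form of the convergence theorem of \cite{R1},
with $\lambda$ allowed to vary. By the strong maximum principle, every
solution of \eqref{cs} satisfies $\sigma+u<0$.

\begin{Lemma}\label{lem:cs}
Let $(u_k,N_k)$ be solutions with $\eps_k\to0$ and
$\lambda_k\to\lambda<\infty$. Then $u_k$ is bounded in $C^1$. Along a
subsequence, $u_k\to u$ and $N_k\to g(\sigma+u)>0$ uniformly, where $u$ solves
\eqref{cs}.
\end{Lemma}
\begin{proof}
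We have $0<N_k<1$ and $\eps_k^2|\Delta N_k|\le C$. The gradient estimate on
balls of radius $\eps_k$ gives $\eps_k|\nabla N_k|\le C$. Then \eqref{W} gives
$|\nabla u_k|\le C$, and $\ol{u_k}<0$ is bounded from below by \eqref{means}.
So a subsequence converges uniformly to some $u$. The operators
$(1-\eps^2\Delta)^{-1}$ are contractions of $C(M)$ and converge strongly to the
identity as $\eps\to0$. Hence
\[
N_k=(1-\eps_k^2\Delta)^{-1}\big(g(U_k)-\eps_k\lambda_k\beta(U_k)N_k\big)\to g(\sigma+u).
\]
We pass to the limit in \eqref{W}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:T}]
It suffices to find two solutions when $\lambda_c(\eps)<\lambda\le A\eps+C_0$.
Let $(u_0,N_0)$ be a solution for $\lambda_0=\lambda_c(\eps)$. Under (C),
conditions \eqref{coop} and \eqref{good} are evident, and
Lemmas~\ref{lem:order} and \ref{lem:sub} apply.

Let $\eps$ be small. Then \eqref{coop} holds, because $\lambda$ is bounded. By
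Lemma~\ref{lem:cs}, we have $\|u_0\|_{C^1}\le C$ and $N_0\ge c$. Since
$\beta'>0$ near $-\infty$, the set where $\beta'(U_0)<0$ stays a fixed distance
away from the $p_j$. On this set $|\nabla U_0|\le C$. As $|\beta'|\le C\beta$
and $q_0\ge c/\eps$, condition \eqref{good} holds, and the two lemmas apply
again.

Let $\eps$ be large. Choose $r>0$ with $(tf')'>0$ on $[0,2r]$. By multiplying
$(tf')'$ by a cutoff function, we obtain a function $\widetilde f$ that equals
$f$ on $[0,r]$ and satisfies ($f$0), ($f$1) and (C) with $s=1$. We apply
Lemma~\ref{lem:small} to both $f$ and $\widetilde f$. For large $\eps$ and
$\lambda\le A\eps+C_0$, all solutions of either problem satisfy
$e^\us\le C/\eps\le r$. So the two problems have the same solutions in this
range, and we are reduced to the first case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Propositions~\ref{prop:two} and \ref{prop:T}, two claims remain.

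\medskip\noindent\textbf{Claim:} $\lambda_c(\eps)\to\lambda_c(0)$ as
$\eps\to0$.

Lemma~\ref{lem:cs} gives $\lambda_c(0)\le\liminf\lambda_c(\eps)$. Conversely,
let $u_0$ solve \eqref{cs} with parameter $\lambda_0$, and fix
$\lambda>\lambda_0$. Take $\ul u=u_0$ and $\ul N=\Theta(U_0)$, where
$\Theta=g-q^{-1}\lambda_0^2\beta g$. The first equation in \eqref{sys} holds,
$0\le\ul N\le1$ for large $q$, and
\[
E=-\Theta''|\nabla U_0|^2+\lambda_0^2(\Theta'-\beta)\beta g
+q(1-\lambda_0^2/\lambda^2)\beta g .
\]
Both $\beta'$ and $(\beta g)''$ are positive near $-\infty$. So the first term
is at least $-C\beta$, uniformly for $q\ge1$. Since $g(U_0)\ge c$, we get
$E\ge(cq-C)\beta$. Lemma~\ref{lem:order} now gives $\lambda_c(\eps)\le\lambda$
for small $\eps$.

\medskip\noindent\textbf{Claim:} Under (C), $\lambda_c(\eps)/\eps$ is
continuous and strictly decreasing.

It is lower semicontinuous by Proposition~\ref{prop:degree}, and upper
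semicontinuous by Lemmas~\ref{lem:order} and \ref{lem:sub}. By \eqref{Dg}, a
solution with parameters $(q,\mu_0)$ satisfies
\[
(-\Delta+\mu_0^2+q\beta)(g-N)=\beta'|\nabla U|^2+q\beta N ,
\]
so $g>N$. As in \cite{CK}, it is then a subsolution for $(q,\mu)$ whenever
$\mu<\mu_0$, with $E=(\mu_0^2-\mu^2)(g-N)$. By Lemma~\ref{lem:order}, the system
is solvable at $(q',\mu)$ for some $q'<q$. This proves the claim. The limits at
$0$ and $+\infty$ follow from (i).
\end{proof}

\section{A counterexample on a finite graph}\label{sec:graph}
From now on we suppose that (C) fails, and we fix $V_\od<0$ with
$\beta'(V_\od)<0$. In the variables $X=(U,Z)$, $Z=\eps\lambda N$, the system
reads $-\Delta X=F_q(X)-4\pi\sum_j\delta_{p_j}\ee$, where $\ee=(1,0)$ and
\[
F_q(U,Z)=\big(qg-\mu^2Z,\ qg-\mu^2Z-q\beta Z\big).
\]
For $q\le2$, its solutions take values in
$\Sigma=(-\infty,0]\times[0,2\mu^{-2}]$, and $F_q$ is bounded on $\Sigma$.

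By a \emph{network} we mean a finite path with positive weights
$\omega_i,\nu_i$ on its vertices and $c_{ij}$ on its edges. The discrete
analogue of the system is
\begin{equation}\label{net}
\sum_{j\sim i}c_{ij}(X_i-X_j)=\omega_iF_q(X_i)-\nu_i\ee .
\end{equation}
We call a point $(U,Z)$ \emph{inner} if $U<0$ and $0<Z<\mu^{-2}$.

\begin{Proposition}\label{prop:net}
There are a network with all $\nu_i\in4\pi\mathbb N$, and numbers $\mu>0$ and
$1<q_1<q_2<2$, such that \eqref{net} has a nondegenerate solution with inner
values for $q=q_1$, and no solution with values in $\Sigma$ for $q=q_2$.
\end{Proposition}

The network will have three heavy vertices, each at its own threshold of
solvability. The middle one acts on the other two with opposite signs.

We begin with a single vertex. The equation $F_q(X)=a\ee$ means that
\[
Z=\frac{qg}{\mu^2+q\beta},\qquad a=H(U,q):=\frac{q^2g\beta}{\mu^2+q\beta}.
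\]
Consider $H(U,1)^{-1}-1=(1-g)/g+\mu^2/(g\beta)$. It is at least
$c(e^U+\mu^2e^{-U})$ for $U<0$, and at most $C(e^U+\mu^2e^{-U})$ for $U\le-1$.
Moreover $1/g$ and $1/(g\beta)$ have positive second derivatives near
$-\infty$. Hence, for small $\mu$, the function $H(\cdot,1)$ attains its maximum
$H_*$ on $(-\infty,0]$ at a single point $U_*=\log\mu+O(1)$, and
\[
d:=-\tfrac12\partial_U^2H(U_*,1)>0,\qquad h:=\partial_qH(U_*,1)>0 .
\]
Let $P_0=(U_*,Z_*)$ be the corresponding point of the curve
$Z=g/(\mu^2+\beta)$. Then $Z_*\le C/\mu$. Since $H(U,1)=g-\mu^2Z$ along this
curve, its tangent vector at $P_0$ is $\xi_0=(1,-\beta(U_*)/\mu^2)$. We define
the linear form
\[
\ell(U,Z)=U-\frac{\mu^2}{\mu^2+\beta(U_*)}\,Z ,
\]
so that $\ell(\xi_0)>0$. The next lemma reverses this sign. It is the only
place where the failure of (C) is used.

\begin{Lemma}\label{lem:chain}
For small $\mu$ there are $k\ge1$, positive numbers $\kappa_i,b_i$ and inner
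points $P_i$, $1\le i\le k$, such that:
\begin{enumerate}
\item[(a)] $P_i$ is the only solution in $\Sigma$ of
$X-P_{i-1}=\kappa_iF_1(X)-b_i\ee$;
\item[(b)] the matrix $B_i=I-\kappa_iDF_1(P_i)$ is invertible;
\item[(c)] the vectors $\xi_i=B_i^{-1}\xi_{i-1}$ satisfy $\ell(\xi_k)<0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $D$ be a large number, to be fixed independently of $\mu$. Put
\[
V_\ev=V_\od-D,\qquad\kappa_\ev=D^2,\qquad\kappa_\od=2D/g(V_\od).
\]
We define an infinite sequence $P_i=(V_i,Z_i)$, starting from $P_0$. Take
$V_1=V_\od$ and $\kappa_1=2|U_*|/g(V_\od)$. For $i\ge2$, let $(V_i,\kappa_i)$ be
$(V_\ev,\kappa_\ev)$ or $(V_\od,\kappa_\od)$ according as $i$ is even or odd.
The equation in (a) is equivalent to $Z=\zeta_i(U)$, $\psi_i(U)=b_i$, where
\[
\zeta_i(U)=\frac{Z_{i-1}+\kappa_ig(U)}{1+\kappa_i(\mu^2+\beta(U))},\qquad
\psi_i(U)=V_{i-1}-U+\kappa_i\big(g(U)-\mu^2\zeta_i(U)\big).
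\]
We therefore set $Z_i=\zeta_i(V_i)$ and $b_i=\psi_i(V_i)$.

From $0<Z_i\le\max\{Z_{i-1},1/\beta(V_i)\}$ we get $Z_i\le C/\mu$ for all $i$. So
for small $\mu$ the points $P_i$ are inner, and
$b_i>V_{i-1}-V_i+\kappa_ig(V_\od)/2\ge0$. By \eqref{beta}, we have
$|\zeta_i'|\le1+C\zeta_i\le C/\mu$ on $(-\infty,0]$. Hence
\[
\psi_i'\le-1+C\mu|\log\mu|<0 .
\]
This proves (a), and also (b), because $\det B_i$ is a positive multiple of
$-\psi_i'(V_i)$.

We turn to (c). Subscripts $\ev,\od$ on $g,\beta,\beta'$ denote evaluation at
$V_\ev,V_\od$. The recursion for $Z_i$ is an affine contraction. So along even
and odd indices $Z_i$ converges to the solution of
\[
\big(1+\kappa_\ev(\mu^2+\beta_\ev)\big)Z_\ev=Z_\od+\kappa_\ev g_\ev,\qquad
\big(1+\kappa_\od(\mu^2+\beta_\od)\big)Z_\od=Z_\ev+\kappa_\od g_\od ,
\]
which depends smoothly on $\mu^2\ge0$. Correspondingly, $B_i$ converges to
\[
B_j=(1+\kappa_j\beta_j)\begin{pmatrix}1&\mu^2r_j\\ \gamma_j&1+\mu^2r_j\end{pmatrix},
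\qquad j\in\{\ev,\od\},
\]
where $r_j=\kappa_j/(1+\kappa_j\beta_j)$ and $\gamma_j=r_j(\beta_j+\beta_j'Z_j)$.
Up to a positive factor, the discriminant of the characteristic polynomial of
$B_\od B_\ev$ is
\[
4\mu^2(r_\ev+r_\od)\,(\gamma_\ev+\gamma_\od)\big|_{\mu=0}+O(\mu^4).
\]
For $\mu=0$ and $D\to\infty$ we have $Z_\ev\sim D^2$ and
$Z_\od\sim Dg_\od/(2\beta_\od)$. Thus $\gamma_\ev=O(D^4e^{-D})$, while
$\gamma_\od\to-\infty$ because $\beta_\od'<0$. We fix $D$ so that
$\gamma_\ev+\gamma_\od<0$ at $\mu=0$. Then, for small $\mu$, the matrix
$Q=(B_\od B_\ev)^{-1}$ has eigenvalues $\rho e^{\pm i\varphi}$ with $\rho>0$ and
$0<\varphi<\pi$.

Suppose that $\ell(\xi_i)\ge0$ for all $i$. A limit point $\xi$ of
$\xi_{2i}/|\xi_{2i}|$ then satisfies $\ell(Q^j\xi)\ge0$ for all $j\ge0$. But
$\ell(Q^j\xi)=c\rho^j\cos(j\varphi+\varphi_0)$ with $c>0$, and this is negative
for some $j$. So (c) holds for some $k$.
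\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:net}]
Fix $\mu$ and the data of Lemma~\ref{lem:chain}. We use the path with vertices
$+,0,1,\dots,k,-$, and we write $J=\{0,+,-\}$. Small positive parameters
$\Omega,\delta,\eta$ will be chosen in this order. We set
\begin{gather*}
\omega_0=1,\quad\omega_\pm=\Omega,\quad c_{+,0}=c_{k,-}=\Omega\eta,\quad
\nu_j=\omega_ja_j\quad(j\in J),\\
\omega_i=\delta^i\kappa_i,\quad\nu_i=\delta^ib_i,\quad c_{i-1,i}=\delta^i\quad(1\le i\le k),
\end{gather*}
with $a_j$ close to $H_*$. With $\theta=\eta\delta^{-k}$, system \eqref{net}
becomes
\begin{equation}\label{netscaled}
\begin{aligned}
\eta(X_+-X_0)&=F_q(X_+)-a_+\ee,\\
\delta(X_0-X_1)+\Omega\eta(X_0-X_+)&=F_q(X_0)-a_0\ee,\\
X_i-X_{i-1}+\delta(X_i-X_{i+1})&=\kappa_iF_q(X_i)-b_i\ee\qquad(1\le i<k),\\
X_k-X_{k-1}+\Omega\theta(X_k-X_-)&=\kappa_kF_q(X_k)-b_k\ee,\\
\eta(X_--X_k)&=F_q(X_-)-a_-\ee .
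\end{aligned}
\end{equation}
Let $\mathbf P$ be the configuration $X_\pm=P_0$, $X_i=P_i$ for $0\le i\le k$. It
solves \eqref{netscaled} when $\delta=\theta=0$, $q=1$ and $a_j=H_*$.

\medskip\noindent\textbf{Claim 1:} Fix $\Omega$. As $\delta,\theta\to0$, $q\to1$
and $a_j\to H_*$, all solutions with values in $\Sigma$ tend to $\mathbf P$.

The $Z_i$ are bounded. So the second component of the equation at $j\in J$
gives $Z_j=g(U_j)/(\mu^2+\beta(U_j))+o(1)$. Summing the first components of
\eqref{net} over all vertices, we then get
\[
\sum_{j\in J}\omega_j\big(H(U_j,1)-H_*\big)=o(1).
\]
Each term is nonpositive, and $H(-\infty,1)=0$. Hence $X_j\to P_0$ for $j\in J$.
The other equations give $|U_i|\le|U_{i-1}|+C+o(1)\max_l|U_l|$ for $1\le i\le k$,
so all $U_i$ are bounded. By Lemma~\ref{lem:chain}(a), the only possible limit
is $\mathbf P$. This proves Claim 1.

\medskip
Next we reduce \eqref{netscaled} near $\mathbf P$ to three scalar equations. Set
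aside the first components of the equations at $j\in J$. At $\mathbf P$, the
Jacobian of the remaining equations with respect to
$(Z_j)_{j\in J},X_1,\dots,X_k$ is block triangular, with diagonal blocks
$\mu^2+\beta(U_*)$ and $B_i$. So these unknowns are smooth functions of
$\mathbf U=(U_0,U_+,U_-)$ and $q,\delta,\theta$. The three equations set aside
take the form
\[
a_j=\mathcal H_j(\mathbf U,q,\eta),\qquad j\in J,
\]
where we suppress the dependence on $\delta$ and $\Omega$.

For $\eta=0$ we have $\mathcal H_\pm=H(U_\pm,q)$ and
$\mathcal H_0=H^\delta(U_0,q)$, where $H^\delta\to H$ in $C^2$ near $(U_*,1)$ as
$\delta\to0$. Thus $H^\delta(\cdot,1)$ is strictly concave in a fixed
neighbourhood of $U_*$, with a maximum point $U^\delta\to U_*$. Put
$\widehat{\mathbf U}=(U^\delta,U_*,U_*)$. At $(\widehat{\mathbf U},1,0)$ we define
\[
d_j=-\tfrac12\partial^2_{U_j}\mathcal H_j,\qquad h_j=\partial_q\mathcal H_j,\qquad
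\alpha_{jl}=\partial_\eta\partial_{U_l}\mathcal H_j .
\]
Then $d_\pm=d$ and $h_\pm=h$, while $d_0\to d$ and $h_0\to h$ as $\delta\to0$.

\medskip\noindent\textbf{Claim 2:} We have $\alpha_{+-}=\alpha_{-+}=0$. As
$\delta\to0$, we have $\alpha_{+0}\to\ell(\xi_0)$ and $\alpha_{-0}\to\ell(\xi_k)$.
Finally $|\alpha_{0\pm}|\le C\Omega$, with $C$ independent of $\Omega$ and of small
$\delta$.

At $\eta=0$, $q=1$, the last equation in \eqref{netscaled} gives
\[
\partial_\eta\mathcal H_-=U_k-U_--\frac{\mu^2}{\mu^2+\beta(U_-)}(Z_k-Z_-).
\]
The same formula holds for $\mathcal H_+$, with the indices $0,+$ in place of
$k,-$. For $\eta=0$ the points $X_0,\dots,X_k$ do not depend on $U_\pm$, and at
$\widehat{\mathbf U}$ we have $\partial X_i/\partial U_0\to\xi_i$ as $\delta\to0$.
This proves the first two assertions.

For the third, let $Y_i=\partial_\eta\partial_{U_\pm}X_i$, $0\le i\le k$, evaluated
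at $(\widehat{\mathbf U},1,0)$. The first component of $Y_0$ vanishes. The $Y_i$
solve the linearization of the retained equations, which is uniformly
invertible, with a forcing term. For the sign $+$, the forcing is $\Omega\xi_0$
at the vertex $0$. So $Y_i=O(\Omega)$ and $\alpha_{0+}=O(\Omega)$. For the sign
$-$, the equations give $|Y_0|\le C\delta|Y_1|$ and
\[
(B_i+o(1))Y_i-Y_{i-1}=\delta Y_{i+1}\quad(1\le i<k),\qquad
(B_k+o(1))Y_k-Y_{k-1}=\Omega\delta^{-k}\xi_0 .
\]
By induction, $|Y_i|\le C\delta|Y_{i+1}|$ for $i<k$. Hence
$|Y_k|\le C\Omega\delta^{-k}$, and $|Y_i|\le C\Omega\delta^{-i}$ for all $i$. It
follows that $|\alpha_{0-}|\le C(|Y_0|+\delta|Y_1|)\le C\Omega$. This proves
Claim 2.

\medskip
Consider now the following system for $x\in\R^J$:
\begin{equation}\label{model}
d_0x_0^2=h_0t+\alpha_{0+}x_++\alpha_{0-}x_-,\qquad
dx_\pm^2=h(t+t_2)+\alpha_{\pm0}\,x_0 .
\end{equation}

\noindent\textbf{Claim 3:} There are $0<t_1<t_2$ such that, for all small
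$\Omega$ and $\delta$, system \eqref{model} has a nondegenerate solution for
$t=t_1$ and no solution for $t=t_2$.

First give the coefficients their limiting values: $d_0=d$, $h_0=h$,
$\alpha_{0\pm}=0$, and $\alpha_{+0}=\ell(\xi_0)>0>\ell(\xi_k)=\alpha_{-0}$. Then
$x_0=\pm\sqrt{ht/d}$. For either sign, one of the two numbers $\alpha_{\pm0}x_0$
is at most $-c\sqrt t$. So there is no solution at $t=t_2$, if $t_2$ is small.
For $t=t_1$ much smaller than $t_2$, all right hand sides are positive and there
are eight nondegenerate solutions. Both facts persist under small changes of
the coefficients, since the quadratic terms keep the solutions bounded. This
proves Claim 3.

\medskip
Fix a small $\Omega$, and then a small $\delta$. With constants $\Gamma_j$ to be
chosen, put
\[
q=1+\eta^2t,\qquad a_j=\mathcal H_j(\widehat{\mathbf U},1,\eta)-\eta^2\Gamma_j,\qquad
\mathbf U=\widehat{\mathbf U}+y .
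\]
By Taylor's formula, the reduced equations are
\begin{equation}\label{taylor}
d_jy_j^2=\eta^2(h_jt+\Gamma_j)+\eta\sum_{l\in J}\alpha_{jl}y_l+O\big((|y|+\eta)^3\big).
\end{equation}
We substitute $y_j=\eta\big(x_j+\alpha_{jj}/(2d_j)\big)$ and divide by $\eta^2$.
This removes the diagonal linear terms. We can choose the $\Gamma_j$,
independently of $t$, so that the resulting system converges to \eqref{model} in
$C^1_{\rm loc}$ as $\eta\to0$. Hence, for small $\eta$, system \eqref{net} has a
nondegenerate solution near $\mathbf P$ for $q_1=1+\eta^2t_1$.

Suppose that there are solutions in $\Sigma$ for $q_2=1+\eta^2t_2$, along a
sequence $\eta\to0$. Since $\delta$ is small, Claim 1 places them in the
neighbourhood of $\mathbf P$ where the reduction is valid. Each $a_j$ tends to
the maximum value of $\mathcal H_j(\cdot,1,0)$ in this neighbourhood, so $y\to0$.
Then \eqref{taylor} gives $|y|\le C\eta$. A subsequence of the $x$ therefore
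converges to a solution of \eqref{model} with $t=t_2$, contrary to Claim 3. We
fix a small $\eta$ for which there is no such solution.

It remains to adjust the $\nu_i$. For solutions of \eqref{net} in $\Sigma$, the
differences $U_i-U_j$ are bounded, and the identity
$\sum\nu_i=q\sum\omega_i\beta(U_i)Z_i$ bounds $\max U_i$ from below. So
nonexistence at $q_2$ persists under small changes of the $\nu_i$, as does the
nondegenerate solution at $q_1$. We may thus take $\nu_i\in4\pi\mathbb Q$, and then
multiply all the weights by a common integer.
\end{proof}

\section{From graphs to surfaces}\label{sec:surface}
We relabel the vertices of the network as $1,\dots,r$, in their order along the
path. Let $(R_{ij})$ be the inverse of the matrix of the quadratic form
\[
\sum_{i<r}c_{i,i+1}(\phi_{i+1}-\phi_i)^2+\sum_i\omega_i\phi_i^2 .
\]
The approximation of graph Laplacians by Laplacians of surfaces goes back to
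Colin de Verdi\`ere \cite{CdV}. We need a version that prescribes the areas and
controls the Green function. To obtain it we use large coverings, whose spectral
gap is compared with that of a Cayley graph as in \cite{B}.

\begin{Proposition}\label{prop:green}
There is a sequence of closed connected orientable Riemannian surfaces $M$, with
measurable partitions $M=M_1\cup\dots\cup M_r$, along which $|M_i|\to\omega_i$ and
\[
\sum_{i,j}\iint_{M_i\times M_j}|G(x,y)-R_{ij}|^2\to0 .
\]
Here $G$ is the Green function of $1-\Delta$ on $M$.
\end{Proposition}
\begin{proof}
Let $S$ be an oriented surface of genus $3$ with a left and a right boundary
circle. Give it a metric that is a product near the boundary, with both circles
of length $1$. Capping the circles gives a surjection
$\pi_1(S)\to\mathbb Z^6\to(\mathbb Z/l)^6$. The associated covering $S_l$ is
connected and has $L=l^6$ sheets. It has $L$ left and $L$ right boundary circles,
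each of length $1$.

Let $0=z_0<z_1\le\dots$ be the Neumann eigenvalues of $S_l$. This surface consists
of $L$ copies of a fixed connected fundamental domain. So Neumann bracketing gives
$z_j\ge cj/L$ for $j\ge L$. The means of a function $\phi$ over these copies define
a function on $(\mathbb Z/l)^6$, whose discrete Dirichlet energy is at most
$C\int|\nabla\phi|^2$. The Poincar\'e inequalities on the discrete torus and on each
copy then give $z_1\ge cl^{-2}$. Therefore
\begin{equation}\label{tail}
\sum_{j\ge1}(Lz_j)^{-2}\le CL^{-2}(Ll^4+L)\to0\qquad\text{as }l\to\infty .
\end{equation}

Take copies $S^1,\dots,S^r$ of $S_l$. Join the right circles of $S^i$ to the left
circles of $S^{i+1}$ by $L$ flat cylinders of circumference $1$ and length
$L/c_{i,i+1}$, respecting orientations. Cap the remaining circles. On the resulting
closed surface, let $\rho=\omega_i/|S_l|$ on $S^i$, and $\rho=0$ elsewhere. Let
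$G_\rho$ be the Green function of $-\Delta+\rho$. On $L^2(\rho\,dx)$, let
$\mathcal G$ be the operator with kernel $G_\rho$, and $\mathcal R$ the operator
whose kernel equals $R_{ij}$ on $S^i\times S^j$.

\medskip\noindent\textbf{Claim:} $\mathcal G-\mathcal R\to0$ in the Hilbert-Schmidt
norm as $l\to\infty$.

Let $\phi=\mathcal G\psi$ with $\int\rho\psi^2\le1$, so that $\int|\nabla\phi|^2\le1$.
Denote by $\phi_i,\psi_i$ the means over $S^i$. Then
\[
\int_{S^i}\rho\,|\phi-\phi_i|^2\le C/(Lz_1)\to0 .
\]
The average of $\phi|_{S^i}$ over the deck group is a function on $S$ with Dirichlet
energy at most $1/L$. By the trace inequality on $S$, the mean of $\phi$ over all
left circles of $S^i$ is $\phi_i+O(L^{-1/2})$, and so is its mean over all right
circles. We test the equation for $\phi$ with a function equal to a constant $v_i$ on
$S^i$ and its caps, and affine along each cylinder. This gives
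\[
\sum_{i<r}c_{i,i+1}(\phi_{i+1}-\phi_i)(v_{i+1}-v_i)
+\sum_i\omega_i(\phi_i-\psi_i)v_i=O(L^{-1/2}|v|).
\]
Hence $\phi_i=\sum_jR_{ij}\omega_j\psi_j+O(L^{-1/2})$, and $\mathcal G-\mathcal R\to0$
in operator norm.

Write $\mathcal G=\mathcal G'+\mathcal G''$, where $\mathcal G'$ corresponds to the $r$
largest eigenvalues. In the min-max principle we discard the Dirichlet energy outside
the $S^i$. By \eqref{tail}, this shows that $\mathcal G''\to0$ in the Hilbert-Schmidt
norm. The operator $\mathcal G'-\mathcal R$ has rank at most $2r$ and tends to zero in
norm. The claim follows.

\medskip
Finally, for each $l$ we approximate $\rho$ in $L^2$ by smooth, positive, uniformly
bounded functions $\rho'$. By the resolvent identity, $G_{\rho'}-G_\rho\to0$ uniformly.
In dimension two, $G_{\rho'}$ is the Green function of $1-\Delta$ for the metric
multiplied by $\rho'$. We take this metric, with $\rho'$ close enough to $\rho$. We let
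$M_i=S^i$ for $i<r$, and $M_r$ be the rest of the surface.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take the network of Proposition~\ref{prop:net} and the surfaces of
Proposition~\ref{prop:green}. All limits below are along this sequence of surfaces.
By Chebyshev's inequality, we can choose $\nu_j/4\pi$ distinct points $p$ in each $M_j$
so that
\[
\sum_i\int_{M_i}|G(\cdot,p)-R_{ij}|^2\to0
\]
for each of them. These are the vortex points, and their number $n$ is fixed.

Let $\widetilde F_q$ be the version of $F_q$ that corresponds to the truncated system.
It is globally Lipschitz, and it equals $F_q$ for $0\le Z\le q\mu^{-2}$. By elliptic
regularity and Lemma~\ref{lem:max}, the solutions of \eqref{sys} correspond exactly to
the fixed points in $L^2(M)^2$ of the compact map
\[
\mathcal TX=\int G(\cdot,y)\big(X+\widetilde F_q(X)\big)(y)\,dy-4\pi\sum_pG(\cdot,p)\,\ee .
\]
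Define $\mathcal T^0$ by replacing $G$ with $R_{ij}$ on $M_i\times M_j$. Then
$\mathcal T-\mathcal T^0\to0$ uniformly on balls of fixed radius. The values of
$\mathcal T^0$ are constant on each $M_i$, and we identify such functions with points of
$\R^{2r}$. On $\R^{2r}$, the map $\mathcal T^0$ converges to a map whose fixed points
are the solutions of \eqref{net} with $\widetilde F_q$ in place of $F_q$. Since
$\widetilde F_q$ is Lipschitz, we obtain:
\begin{enumerate}
\item[($*$)] Any bounded sequence with $X=t\,\mathcal TX+(1-t)\mathcal T^0X$, $t\in[0,1]$,
has a subsequence whose $L^2$ distance from such a discrete solution tends to zero.
\end{enumerate}

Let $q=q_1$. Consider the ball in $L^2(M)^2$ of small fixed radius centred at the
nondegenerate solution of Proposition~\ref{prop:net}. The values of that solution are
inner, so $\widetilde F_q=F_q$ near them. By ($*$), the homotopy from $\mathcal T$ to
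$\mathcal T^0$ eventually has no fixed point on the boundary of the ball. So the degree
of $I-\mathcal T$ equals the Brouwer degree of $I-\mathcal T^0$ on the corresponding ball
of $\R^{2r}$, which is $\pm1$. Hence \eqref{sys} is solvable.

Let $q=q_2$, and suppose that solutions exist along a subsequence. They satisfy $U<0$
and $0<Z<q\mu^{-2}$. Hence $U=\int G(\cdot,y)U(y)\,dy+O(1)$ in $L^2$. If
$\|U\|_2\to\infty$, then along a subsequence $U/\|U\|_2$ approaches a nonzero vector
$\phi$ with $\phi_i=\sum_jR_{ij}\omega_j\phi_j$. Such a vector is constant, and here it
is negative. Then $U\to-\infty$ in measure, which contradicts the identity
$q\int\beta(U)Z=4\pi n$ from \eqref{means}. So the solutions are bounded in $L^2$. By
($*$), system \eqref{net} has a solution in $\Sigma$ for $q=q_2$, contrary to
Proposition~\ref{prop:net}.

The theorem therefore holds on any surface far enough along the sequence, with
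$\eps=1/\mu$ and $m\lambda_i=q_i/\mu$.
\end{proof}

\end{document}
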